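\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\F{\mathfrak F}
\def\G{\mathfrak G}
\def\En{\mathfrak R}
\def\R{\mathbb R}
\def\S{\mathbb S}
\DeclareMathOperator{\dive}{div}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[The Gamow functional with biharmonic kernel]{Optimality of balls and the large volume regime for the Gamow functional with biharmonic kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sum of the perimeter and of the Riesz energy with kernel $|x|^{4-N}$ in dimension $N=5,6,7$. We prove that the balls of one explicit radius are the only sets with least energy per unit volume. For large volumes there is no minimizer, and the infimum is the energy of equal balls at infinite mutual distance. In dimensions $6$ and $7$ nonexistence persists for nearby kernels, including Riesz kernels which decay faster than $|x|^{-2}$.
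\end{abstract}

\maketitle

\section{Introduction}

Given a positive, radially decreasing and locally integrable kernel $g$ on $\R^N$, set
\begin{align*}
\F_\eps(E)=P(E)+\eps\,\En(E)\,, && \En(E)=\iint_{E\times E}g(y-x)\,dy\,dx\,.
\end{align*}
We write $g(t)$ for the value of $g$ at distance $t$ from the origin. The basic examples are the Riesz kernels $g(t)=t^{\alpha-N}$, $0<\alpha<N$, and Gamow's liquid drop model is the case $N=3$, $\alpha=2$. One minimizes $\F_\eps$ among sets having the volume $\omega_N$ of the unit ball $B$. For Riesz kernels, increasing $\eps$ is the same as increasing the volume.

The behaviour for small $\eps$ is well understood: the ball is the only minimizer. This was shown for Riesz kernels in~\cite{KM1,KM2,J,BC,F2M3}, and for every $g$ as above by Carazzato, Fusco and Pratelli~\cite{CFP}. The main question is what happens for larger $\eps$. The expected picture, going back to Choksi and Peletier~\cite{CP} in the physical case, is that the drop breaks into equal balls which move infinitely far apart. In particular, there should be no minimizer for large $\eps$, and the least energy per unit volume, a quantity studied by Frank and Lieb~\cite{FL}, should be that of a ball.

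Bonacini and Cristoferi~\cite{BC} confirmed this picture for $\alpha$ very close to $N$. Recently, Chodosh and Gianocca~\cite{CG} settled the physical case. Their result was followed by those of Luo and Wei~\cite{LW} for $N=2$, $\alpha=1$, of Gao and Zhang~\cite{GZ} for $N=4$, $\alpha=2$, and of Deng and Luo~\cite{DL}, whose partly numerical proof covers $N=3$ and every $\alpha$. Much less is known in higher dimension. Nonexistence for large $\eps$ is obtained by cutting the drop with hyperplanes~\cite{KM2,LO,FKN,FN}, and this argument requires $\alpha\ge N-2$. For faster decay it does not exclude long tubes; see Mazzoleni, Pratelli and Ruffini~\cite{MPR}, who study this open range.

In this paper we treat the biharmonic exponent $\alpha=4$ in dimensions $5$, $6$ and $7$. The last of these cases lies in the open range. We set
\[
\eps_0=\frac{(N+2)(N+4)}{48\,\omega_N}\,,
\]
and we identify sets which differ by a negligible set.

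\begin{mainthm}[Balls have the least energy per unit volume]\label{A}
Let $5\le N\le 7$ and $g(t)=t^{4-N}$. Every set with $0<|E|<\infty$ satisfies
\begin{equation}\label{main}
\F_{\eps_0}(E)\ge \frac{5N}4\,|E|\,,
\end{equation}
with equality if and only if $E$ is a ball of radius $1$. Equivalently,
\[
P(E)^4\,\En(E)\ge \frac{12N^5\omega_N}{(N+2)(N+4)}\,|E|^5\,,
\]
with equality if and only if $E$ is a ball.
\end{mainthm}

A \emph{generalized minimizer} is a finite family of sets of positive volume, whose volumes add up to the prescribed one and whose energies add up to the infimum. Such a family always exists, see~\cite{NP}.

\begin{mainthm}[Small and large $\eps$]\label{B}
Let $5\le N\le 7$ and $g(t)=t^{4-N}$, and consider sets of volume $\omega_N$.
\begin{enumerate}
\item[(i)] For $0<\eps\le\eps_0$, the unit ball is the only minimizer of $\F_\eps$, up to translations.
\item[(ii)] For all large $\eps$ there is no minimizer, every generalized minimizer consists of equal balls, and
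\[
\inf\F_\eps=\min_{j=1,2,\dots}\Big\{j^{1/N}P(B)+\eps\,j^{-4/N}\En(B)\Big\}\,.
\]
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Nonexistence for nearby kernels]\label{C}
Let $N\in\{6,7\}$. There are $\delta,\bar m>0$ with the following property. Suppose that $g$ is positive, radially decreasing and vanishing at infinity, and that
\begin{align*}
\int_{\{|x|<25\}}\big|g(x)-|x|^{4-N}\big|\,dx\le\delta\,, && g(t)\ge 5\,t^{3-N}\quad\text{for }t\ge 25\,.
\end{align*}
Then $\F_{\eps_0}$ has no minimizer among sets of volume $m$ when $m\ge\bar m$. In particular, there is no minimizer of large volume for the Riesz kernels with $\alpha$ in a neighbourhood of $4$.
\end{mainthm}

These results fall short of a complete classification. Two balls of half the volume beat one ball beyond a value $\eps_*<1.4\,\eps_0$, so (i) covers more than $70\%$ of the conjectured interval, but a bounded range of $\eps$ is left open. Moreover, the algebra in our proof is tied to $\alpha=4$ and $N\le7$.

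Let us describe the argument for $N=6,7$. We enlarge the problem by letting the charge be any density $0\le\rho\le\chi_E$. Minimizers of the enlarged problem are mean convex, however large they are. We test their Euler--Lagrange equation with the gradient of the biharmonic potential of $\rho$. At each boundary point this gives the integral of $\rho$ against a kernel which factorizes, and one factor is the equation of the tangent unit ball. The bathtub principle then leaves a single first order error, which is cancelled by Reilly's formula. For $N=5$ we use the torsion function instead.

Several ideas come from earlier work. Bounding the energy by a well chosen test of the Euler--Lagrange equation is the strategy of~\cite{CG}, where the test function is the capacitary density. In the same way, \cite{GZ} obtains the analogue of Theorem~\ref{A} for $N=4$, $\alpha=2$. Bathtub estimates at boundary points appear in~\cite{DL}, and comparison with the tangent ball in~\cite[Lemma~4.1]{GZ}. Relaxing sets to densities is common for energies without perimeter, see~\cite{BCT}. Lemma~\ref{reilly} adapts Ros' proof~\cite{Ros} of the Heintze--Karcher inequality. Lemma~\ref{five} uses Weinberger's $P$-function~\cite{W} and a known sharp gradient bound for Newtonian potentials, see~\cite{GP}.

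\section{Proof of the main result}

We denote by $B(x,r)$ the ball with center $x$ and radius $r$, and we omit the surface measure in boundary integrals. The outer normal is $\nu$, and the mean curvature $H$ is normalized so that $H=N-1$ on $\partial B$. We abbreviate
\begin{align*}
\F=\F_{\eps_0}\,, && \bar\mu=\frac{5N}4\,, && A=2\eps_0\omega_N=\frac{(N+2)(N+4)}{24}\,.
\end{align*}
Given a point $x$ and a unit vector $\nu$, we use the variables $r=|x-y|$ and $c=(x-y)\cdot\nu/r$. Then $B(x-\nu,1)=\{r<2c\}$. The averages of $c^2$ and $c^4$ on $\S^{N-1}$ are $1/N$ and $3/(N(N+2))$. Integrating over $B(x-\nu,1)$ in polar coordinates, we obtain
\begin{equation}\label{ball}
\begin{aligned}
\int r^{2-N}\,dy&=\int r^{1-N}c\,dy=\omega_N\,, &\qquad \int r^{2-N}c^2\,dy&=\frac{3\omega_N}{N+2}\,,\\
\int r^{3-N}c\,dy&=\frac{4\omega_N}{N+2}\,, & \int r^{4-N}\,dy&=\frac{6\omega_N}{N+2}\,.
\end{aligned}
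\end{equation}
For $g(t)=t^{4-N}$, differentiating $\En(tB)$ at $t=1$ gives $(N+4)\En(B)=12N\omega_N^2/(N+2)$. Hence $P(B)=4\eps_0\En(B)$ and $\F(B)=\bar\mu\,\omega_N$. The two forms of Theorem~\ref{A} are thus equivalent, by optimization over dilations.

We start with a standard property of minimizers.

\begin{lemma}[Density and connectedness]\label{density}
Let $g$ be positive, radially decreasing, locally integrable and vanishing at infinity. Let $E$ minimize $\F$ among sets of volume $m$, with $\F(E)\le Km$, and let $S$ be the support of $\chi_E$. There is $c_0=c_0(N,K)>0$ such that $|E\cap B(x,1)|\ge c_0$ for every $x\in S$. Moreover, $S$ is compact and connected, with diameter at most $C(N,K)\,m$.
\end{lemma}
\begin{proof}
Let $x\in S$ and $V(r)=|E\cap B(x,r)|$. We can assume that $4KV(1)^{1/N}\le N\omega_N^{1/N}$, and then $V(1)<m$ by the isoperimetric inequality. Since $g$ is decreasing, $\F(tF)\le t^{2N}\F(F)$ for every set $F$ and every $t\ge1$. Comparing $E$ with a dilation of $E\setminus B(x,r)$ gives, for almost every $r<1$,
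\[
(1-V/m)^2\,\F(E)\le\F(E)+2V'-P(E\cap B(x,r))\,.
\]
Therefore $N\omega_N^{1/N}V^{1-1/N}\le2V'+2KV$. We absorb the last term and integrate, finding $V(1)\ge4^{-N}\omega_N$. The density bound makes $S$ compact. If $S$ were disconnected, it would split into two pieces at positive distance, and moving them far apart would lower the energy. The diameter bound follows by packing unit balls centered in $S$.
\end{proof}

In the rest of this section $5\le N\le7$ and $g(t)=t^{4-N}$. We define a kernel $\hat g\le g$ and a class of \emph{admissible pairs} $(E,\rho)$, with $|E|<\infty$, by
\[
\begin{array}{lll}
\hat g=g\,, & \rho=\chi_E\,, & \text{if } N=5\,,\\[3pt]
\hat g(t)=t^{3-N}\min\{t,5\}\,,\qquad & 0\le\rho\le\chi_E\,,\qquad & \text{if } N=6,7\,.
\end{array}
\]
The difference $g-\hat g$ will be used to prove nonexistence. We set
\begin{align*}
M=\int\rho\,, && D(\rho)=\eps_0\iint\hat g(y-x)\rho(x)\rho(y)\,dy\,dx\,, && v=2\eps_0\,\hat g*\rho\,.
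\end{align*}
For $\mu>0$ and $\eta\ge0$ we consider, with no volume constraint, the functional
\[
\G_{\mu,\eta}(E,\rho)=P(E)+D(\rho)-\int\big(\mu-\eta|x|^2\big)\rho\,dx\,.
\]

\begin{lemma}[Existence and regularity]\label{reg}
For $\eta>0$, the functional $\G_{\mu,\eta}$ has a minimizer among admissible pairs, with $E$ bounded. For $\eta\ge0$, let $(E,\rho)$ be any minimizer with $E$ bounded, and let $p=\mu-\eta|x|^2-v$. Then $E$ is an open set of class ${\rm C}^{2,\beta}$, $0<\beta<1$, and the following holds.
\begin{enumerate}
\item[(i)] If $N=5$, then $H=p$ on $\partial E$, and $\partial E$ is of class ${\rm C}^{3,\beta}$.
\item[(ii)] If $N=6,7$, then $H=p^+$ on $\partial E$, and $\rho=0$ almost everywhere in $\{p<0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Restricting $E$ and $\rho$ to the ball $\{\eta|x|^2<\mu\}$ increases none of the three terms. Inside this ball, along a subsequence of a minimizing sequence, the sets converge in $L^1$ and the densities converge weakly$^*$ in $L^\infty$. The limit is admissible and $D$ is continuous for this convergence, so a minimizer exists.

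Let $(E,\rho)$ be a minimizer with $E$ bounded, and let $F$ be a bounded set. If $N=5$, we put $h=p$ and $\rho_F=\chi_F$. If $N\ge6$, varying only the density shows that $\rho=0$ a.e.\ in $\{p<0\}$ and $\rho=1$ a.e.\ in $E\cap\{p>0\}$. In this case we put $h=p^+$ and $\rho_F=\rho\chi_F+\chi_{(F\setminus E)\cap\{p>0\}}$. In both cases $p\rho=h\chi_E$, $p\rho_F=h\chi_F$ and $|\rho_F-\rho|\le\chi_{E\Delta F}$. We expand the quadratic form $D$ and bound $D(\rho_F-\rho)$ by rearrangement, obtaining
\[
P(E)-\int_Eh\le P(F)-\int_Fh+C|E\Delta F|^{1+4/N}\,.
\]
The function $h$ is locally Lipschitz. Hence $E$ is a $(\Lambda,r_0)$-perimeter minimizer in every large ball. Since $N\le7$, its boundary is of class ${\rm C}^{1,\gamma}$ for $\gamma<1/2$, see~\cite[Theorems~21.8 and~28.1]{M}. The last term does not contribute to the first variation, so $H=h$ weakly, and Schauder estimates give the ${\rm C}^{2,\beta}$ regularity. For $N=5$ we have $h\in{\rm C}^2$, which gives one more derivative.
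\end{proof}

The next three lemmas concern $N=6,7$. For $H\ge0$ we define
\begin{align*}
\Phi(H)=\max_{0\le w\le10/3}\Big(2w-\frac{Hw^2}{N-1}\Big)\le\min\Big\{\frac{N-1}H,\,\frac{20}3\Big\}\,, && \theta=\frac{(N-1)(8-N)}{12}\,.
\end{align*}
The following pointwise estimate is the core of the proof. In its statement $H$ is just a number.

\begin{lemma}[Comparison with the tangent ball]\label{bath}
Let $N\in\{6,7\}$, let $0\le\rho\le1$ have compact support, and fix $x\in\R^N$ and $\nu\in\S^{N-1}$. For $H\ge0$ set
\[
Q_H=2A+2\eps_0\int r^{2-N}\Big(1+(N-2)c^2-Hcr-\frac{2c}r\Big)\rho(y)\,dy\,.
\]
If either $H=0$ or $H+v(x)\le\bar\mu$, then
\begin{equation}\label{pointwise}
Q_H\ge\theta\big(\Phi(H)-1\big)\,.
\end{equation}
Equality implies $\rho=\chi_{B(x-\nu,1)}$.
\end{lemma}
\begin{proof}
We put $H_0=(N+2)/2$ and divide the proof into three steps.

\smallskip
\emph{Step I. The case $H\ge H_0$.}
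Let $\xi=N-1-H$ and $s=N/4-\xi/2$, so that $s\ge1$ and $H=2s+(N-2)/2$. Then
\[
Q_H+s\,v(x)=2A+2\eps_0\int r^{2-N}K\rho\,dy\,,
\]
where
\[
K=1+(N-2)c^2-Hcr-\frac{2c}r+s\,r\min\{r,5\}\,.
\]
For $r>5$ we have $K\ge1-2/r+(5s-H)r>0$. For $r\le5$ we have the factorization
\begin{equation}\label{factor}
K=\Big(\frac r2-c\Big)\Big(\frac2r+2sr-(N-2)c\Big)\,.
\end{equation}
The first factor is negative exactly in $B(x-\nu,1)$. Outside this ball $c\le\min\{r/2,1\}$, so the second factor is at least $2/r+2r-5\min\{r/2,1\}\ge0$. Consequently
\begin{align*}
2\eps_0\int r^{2-N}K\rho\ge2\eps_0\int_{B(x-\nu,1)}r^{2-N}K-\ell\,, && \ell:=2\eps_0\int_{B(x-\nu,1)}r^{2-N}K^+\,.
\end{align*}
By~\eqref{ball}, the first term on the right equals $\xi(N+4)/6-2A+s(N+4)/4$. Therefore, with no assumption on $v(x)$,
\begin{equation}\label{stepone}
Q_H+s\big(v(x)+H-\bar\mu\big)\ge\xi\Big(\frac{N+4}6-s\Big)-\ell=\frac{8-N}{12}\,\xi+\frac{\xi^2}2-\ell\,.
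\end{equation}

Let us estimate $\ell$. The second factor in~\eqref{factor} is at least $4\sqrt s-(N-2)$. Hence $\ell=0$ if $N=6$, and also if $N=7$ and $\xi\le3/8$. For $N=7$, the value of $\ell$ is largest when $s=1$. In that case the set $\{5cr-2-2r^2>0\}$ lies in the tangent ball and in $\{c>4/5\}$, and for $c>4/5$
\[
\int_0^\infty\Big(c-\frac r2\Big)\big(5cr-2-2r^2\big)^+\,dr=\frac{3c}8\cdot\frac{(25c^2-16)^{3/2}}{24}\,.
\]
On $\S^6$ the variable $c$ has density $\frac{15}{16}(1-c^2)^2$, and $A=33/8$. With the substitution $z=1-c^2$ we get
\[
\ell\le7A\cdot\frac{15}{16}\cdot\frac{125}{128}\int_0^{9/25}z^2\Big(\frac9{25}-z\Big)^{3/2}dz
=7A\cdot\frac{15}{16}\cdot\frac{125}{128}\cdot\frac{16}{315}\Big(\frac35\Big)^9<\frac1{50}\,.
\]

Now assume that $H+v(x)\le\bar\mu$. We have $\theta(\Phi(H)-1)\le\frac{8-N}{12}(\xi+\xi^2/H)$ and $H\ge4$, so~\eqref{stepone} gives
\[
Q_H-\theta\big(\Phi(H)-1\big)\ge\frac{11}{24}\,\xi^2-\ell\,.
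\]
The right side is positive for $\xi\ne0$, because $\frac{11}{24}\cdot\frac9{64}>\frac1{50}$. For $\xi=0$ it vanishes and the second factor in~\eqref{factor} is strictly positive, so equality forces $\rho=\chi_{B(x-\nu,1)}$.

\smallskip
\emph{Step II. A lower bound for $Q_0$.}
Denote by $\langle\cdot\rangle$ the average on $\S^{N-1}$. Integrating the negative part of the kernel along each ray from $x$, we find
\[
Q_0\ge2A-NA\,\Big\langle\frac{c^2}{1+(N-2)c^2}\Big\rangle\,.
\]
For $N=6$ we have $A=10/3$, and the average is
\[
\frac8{3\pi}\int_{-1}^1\frac{c^2(1-c^2)^{3/2}}{1+4c^2}\,dc=\frac{13-5\sqrt5}{24}<\frac1{12}\,.
\]
For $N=7$ the average is at most $1/12$ by Jensen's inequality. Thus $Q_0\ge q_0$, where $q_0=5$ if $N=6$ and $q_0=29/5$ if $N=7$.

\smallskip
\emph{Step III. The case $H=\tau H_0$, $0\le\tau\le1$.}
At $H_0$ we have $s=1$, and the right side of~\eqref{stepone} is at least $q_1$, where $q_1=2/3$ if $N=6$ and $q_1=6/5$ if $N=7$. Moreover $Q_H=\tau Q_{H_0}+(1-\tau)Q_0$, and $v(x)+H_0-\bar\mu\le(1-\tau)H_0$ whenever $\tau>0$. Hence
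\[
Q_H\ge L(\tau):=\tau q_1+(1-\tau)q_0-H_0\,\tau(1-\tau)\,.
\]
It remains to check that $L(\tau)>\theta(\Phi(H)-1)$.

If $N=6$, then $\theta=5/6$ and $L(\tau)=5-\frac{25}3\tau+4\tau^2$. For $\tau\le3/8$ we have $\Phi(H)=\frac{20}3-\frac{80}9\tau$, while for $\tau\ge3/8$ we have $\Phi(H)=\frac5{4\tau}\le\frac5{12}(11-8\tau)$. In these two cases $L(\tau)-\theta(\Phi(H)-1)$ is at least, respectively,
\begin{align*}
4\tau^2-\frac{25}{27}\,\tau+\frac5{18}\,, && 4\tau^2-\frac{50}9\,\tau+\frac{145}{72}\,.
\end{align*}
Both polynomials have negative discriminant.

If $N=7$, then $\theta=1/2$, and $L(\tau)=\frac{29}5-\frac{91}{10}\tau+\frac92\tau^2$ is decreasing on $[0,1]$. For $\tau\le2/5$ we have $L\ge\frac{72}{25}>\frac{17}6\ge\theta(\Phi-1)$. For $\tau\ge2/5$ we have $\Phi\le10/3$, so that $L\ge\frac65>\frac76\ge\theta(\Phi-1)$.
\end{proof}

The right side of~\eqref{pointwise} is controlled by an inequality of Heintze--Karcher type. It is essential that its integrand stays bounded where $H$ vanishes.

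\begin{lemma}\label{reilly}
Let $N\in\{6,7\}$, and let $E$ be a bounded open set of class ${\rm C}^2$ with $H\ge0$. Let $0\le\rho\le\chi_E$ vanish almost everywhere in $\{v>\bar\mu\}$. Then $NM\le\int_{\partial E}\Phi(H)$.
\end{lemma}
\begin{proof}
The Newtonian potential
\begin{equation}\label{newton}
\phi(x)=\frac1{(N-2)\omega_N}\int r^{2-N}\rho(y)\,dy
\end{equation}
solves $-\Delta\phi=N\rho$. Let $a=(5/A)^{1/4}\in(1,2)$. The function $r^{2-N}-a^{-2}\hat g(r)$ is positive exactly for $r<a$. The condition $v(x)\le\bar\mu$ reads $\int\hat g(r)\rho\,dy\le N\omega_Na^4/4$, and it implies
\[
\int r^{2-N}\rho\,dy\le\frac{N\omega_Na^2}4+\int_{B(x,a)}\big(r^{2-N}-a^{-2}r^{4-N}\big)\,dy=\frac{N\omega_Na^2}2\,.
\]
In the bounded open set $\{v>\bar\mu\}$ the function $\phi$ is harmonic. By the maximum principle, the bound holds everywhere, and
\begin{equation}\label{phibound}
2N\phi\le\frac{N^2}{N-2}\sqrt{\frac5A}<\frac{100}9\,.
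\end{equation}
Indeed, the middle term is $9\sqrt{3/2}$ for $N=6$ and $\frac{49}5\sqrt{40/33}$ for $N=7$.

Let $u$ solve $-\Delta u=N\rho$ in $E$, with $u=0$ on $\partial E$. Then $u\in W^{2,q}(E)$ for all $q<\infty$, and $0\le u\le\phi$. Set $w=-\partial_\nu u\ge0$ and $d={\rm dist}(\cdot,\partial E)$. Since $H\ge0$, the function $d$ is superharmonic in $E$, see~\cite{LLL}. Thus $\psi=\frac{10}3d-\frac N2d^2$ satisfies $-\Delta\psi\ge N$ in $E\cap\{d<10/(3N)\}$. By~\eqref{phibound}, we have $u\le\psi$ on the boundary of this region, hence also inside it. This gives $w\le10/3$.

Finally, $\int_{\partial E}w=NM$, and Reilly's formula (\cite{R}, or~\cite[Theorem~3.1.1.1]{G} for $W^{2,2}$ functions) yields
\[
\int_{\partial E}Hw^2=\int_E\big((\Delta u)^2-|D^2u|^2\big)\le N(N-1)\int\rho^2\le N(N-1)M\,.
\]
So $NM\le\int_{\partial E}\big(2w-Hw^2/(N-1)\big)\le\int_{\partial E}\Phi(H)$.
\end{proof}

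\begin{lemma}[Dimensions $6$ and $7$]\label{sixseven}
Let $N\in\{6,7\}$, $\mu\le\bar\mu$ and $\eta\ge0$. Let $(E,\rho)$ minimize $\G_{\mu,\eta}$, with $E$ bounded and $M>0$. Then $P(E)\ge NM$. If equality holds, $\rho$ is the characteristic function of a unit ball.
\end{lemma}
\begin{proof}
By Lemma~\ref{reg}, the assumptions of Lemma~\ref{reilly} hold. Those of Lemma~\ref{bath} hold at every $x\in\partial E$, with $\nu=\nu(x)$ and $H=H(x)$. The vector field $X(x)=\int r^{2-N}(x-y)\rho(y)\,dy$ is of class ${\rm C}^1$, and on $\partial E$ its tangential divergence satisfies
\[
\dive_\tau X-H\,X\cdot\nu=\int r^{2-N}\big(1+(N-2)c^2-Hcr\big)\rho\,dy\,.
\]
The left side has zero integral over $\partial E$. Moreover, $\int r^{1-N}c\,\rho\,dy=-\omega_N\partial_\nu\phi$ has integral $N\omega_NM$. Integrating~\eqref{pointwise}, we get
\[
2A\big(P(E)-NM\big)=\int_{\partial E}Q_H\ge\theta\int_{\partial E}\big(\Phi(H)-1\big)\ge\theta\big(NM-P(E)\big)\,.
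\]
Hence $P(E)\ge NM$. If $P(E)=NM$, then~\eqref{pointwise} is an equality at almost every point of $\partial E$, and Lemma~\ref{bath} identifies $\rho$.
\end{proof}

\begin{lemma}[Dimension $5$]\label{five}
Let $N=5$ and $\eta\ge0$, and let $(E,\chi_E)$ minimize $\G_{\mu,\eta}$, with $E$ bounded and nonempty. Then
\[
D(\chi_E)\ge\frac54\,|E|-\frac{2\eta}5\int_E|x|^2\,dx\,.
\]
If equality holds, every connected component of $E$ is a unit ball.
\end{lemma}
\begin{proof}
Let $u\in{\rm C}^3(\overline E)$ solve $-\Delta u=5$ in $E$, with $u=0$ on $\partial E$, and put $R=(|\nabla u|^2+2u)^{1/2}$. By the Hopf lemma, $R>0$ on $\overline E$. We have
\begin{align*}
R\nabla R=(D^2u+{\rm Id})\nabla u\,, && R\,\Delta R=|D^2u+{\rm Id}|^2-|\nabla R|^2\ge0\,.
\end{align*}
On the boundary $\partial_\nu R=4-H|\nabla u|$, so that
\[
J:=\int_E\Delta R=4P(E)-\int_{\partial E}H|\nabla u|\ge0\,.
\]
Define $\phi$ by~\eqref{newton} with $\rho=\chi_E$. Then $\Delta p=\frac{63}4\phi-10\eta$, and $H=p$ on $\partial E$. Green's formula gives
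\[
\int_{\partial E}H|\nabla u|=5\int_Ep+\frac{63}4\int_Eu\phi-10\eta\int_Eu\,.
\]
Comparison with the empty set gives $\G_{\mu,\eta}(E,\chi_E)\le0$, that is, $\int_Ep\ge P(E)-D(\chi_E)$. Furthermore $5\int_Eu=\int_E|\nabla u|^2=-\int_Ex\cdot\nabla u$, whence $5\int_Eu\le\int_E|x|^2$. It follows that
\begin{equation}\label{green}
5D(\chi_E)+2\eta\int_E|x|^2\ge P(E)+J+\frac{63}4\int_Eu\phi\,.
\end{equation}

Let us bound the last integral. For any point $x$, any unit vector $\nu$ and any $t>0$,
\[
3\phi+2t\,\nu\cdot\nabla\phi=\frac1{\omega_5}\int_Er^{-3}\Big(1-\frac{2tc}r\Big)dy\ge-t^2\,,
\]
because the integrand is negative exactly in $B(x-t\nu,t)$, where we can use~\eqref{ball} and scaling. Thus $|\nabla\phi|^2\le3\phi$. In $E$ the function $|\nabla\phi|^2+2u$ is subharmonic and $\phi-u$ is harmonic, so the maximum principle gives $|\nabla\phi|^2+2u\le3(\phi-u)$. Since $\int_Eu\nabla u\cdot\nabla(\phi-u)=0$, we also have $\int_Eu|\nabla\phi|^2\ge\int_Eu|\nabla u|^2=\frac52\int_Eu^2$. Therefore
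\begin{equation}\label{uphi}
\int_Eu\phi\ge\frac52\int_Eu^2=\frac59\int_EuR^2\,.
\end{equation}

Let $\zeta=\frac53-\frac23R^{-3}\le R^2$. We integrate $\dive(u\zeta\nabla u)$ and $\dive(\nabla u/R)$ over $E$. Using $u\le R^2/2$ and $\Delta R^{-k}\ge-kR^{-k-1}\Delta R$ for $k=1,3$, we obtain
\begin{align*}
7\int_EuR^2\ge7\int_Eu\zeta&=\int_ER^2\zeta-\frac12\int_Eu^2\Delta\zeta\ge\int_E\Big(\frac53R^2-\frac2{3R}\Big)-\frac J4\,,\\
P(E)&=\int_E\frac5R+\int_Eu\,\Delta\frac1R\ge\int_E\frac5R-\frac J2\,.
\end{align*}
By these estimates and~\eqref{uphi}, the right side of~\eqref{green} is at least
\[
\frac{25}{12}\int_E\Big(R^2+\frac2R\Big)+\frac3{16}\,J\ge\frac{25}4\,|E|\,.
\]
Equality forces $R\equiv1$. Then $D^2u=-{\rm Id}$, and each component of $E$ is a unit ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $e_*$ be the infimum of $(P(E)+D(\rho))/M$ over the admissible pairs with $M>0$. We claim that $e_*\ge\bar\mu$. In particular, this gives
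\begin{equation}\label{strong}
P(E)+\eps_0\iint_{E\times E}\hat g(y-x)\,dy\,dx\ge\bar\mu\,|E|\qquad\text{whenever }|E|<\infty\,,
\end{equation}
and therefore~\eqref{main}.

Suppose that $e_*<\bar\mu$, and take $\mu\in(e_*,\bar\mu)$. Restricting an almost optimal pair to a large ball, we see that $\min\G_{\mu,\eta}<0$ for some $\eta>0$. Let $(E,\rho)$ be the minimizer given by Lemma~\ref{reg}, and write $P=P(E)$, $D=D(\rho)$. Then $M>0$ and
\begin{align}\label{almost}
P+D\le\mu M\,, && \eta\int|x|^2\rho\le(\mu-e_*)M\,.
\end{align}
We have $\hat g(tr)\le t^{4-N}\hat g(r)$ for $t\ge1$, and for all $t>0$ if $N=5$. For these $t$, dilating the pair gives $P/t+t^4D\ge e_*M$, hence
\begin{equation}\label{dil}
(1-1/t)\,P-(t^4-1)\,D\le(\mu-e_*)M\,.
\end{equation}

If $N=6,7$, Lemma~\ref{sixseven} and~\eqref{almost} give $P\ge NM$ and $D\le(\mu-N)M$. We insert these bounds in~\eqref{dil} with $t>1$, divide by $M$ and let $\mu\searrow e_*$. The result is $(1-1/t)N\le(t^4-1)(e_*-N)$. Letting $t\searrow1$ we find $N\le4(e_*-N)$, that is, $e_*\ge\bar\mu$.

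If $N=5$, Lemma~\ref{five} and~\eqref{almost} give $D\ge\big(\frac54-\frac25(\mu-e_*)\big)M$ and $P\le\mu M-D$. Arguing in the same way with $t<1$, we find $\frac54(1-t^4)\le(1/t-1)(e_*-\frac54)$. Letting $t\nearrow1$ gives $e_*\ge25/4=\bar\mu$. In both cases we have a contradiction, and the claim is proved.

Suppose finally that $E$ gives equality in~\eqref{main}. Then $E$ minimizes $\F$ at its own volume, so it is bounded by Lemma~\ref{density}. By the claim, $(E,\chi_E)$ minimizes $\G_{\bar\mu,0}$. Optimality under dilations gives $P(E)=4\eps_0\En(E)$, so that $P(E)=N|E|$ and $\eps_0\En(E)=N|E|/4$. If $N=6,7$, Lemma~\ref{sixseven} shows that $E$ is a unit ball. If $N=5$, Lemma~\ref{five} shows that $E$ is a disjoint union of unit balls. There is only one of them, since their mutual interaction would make~\eqref{main} strict.
\end{proof}

\section{The large volume regime}

\begin{proof}[Proof of Theorem~\ref{C}]
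Let $\delta\le1$, and let $E$ be a minimizer with volume $m>11^N\omega_N$. Comparison with $\lfloor m/\omega_N\rfloor$ unit balls and at most one smaller ball, all far apart, gives
\begin{equation}\label{upper}
\F(E)\le(\bar\mu+\eps_0\delta)(m+\omega_N)\,.
\end{equation}
Thus Lemma~\ref{density} applies, with $c_0$ depending only on $N$. For every $x\in S$, the connected set $S$ is not contained in $B(x,11)$, so it meets $\partial B(x,11)$. It follows that
\[
\big|E\cap\{y:\,10<|y-x|<12\}\big|\ge c_0\,.
\]
For $10<t<12$ we have $t^{4-N}-\hat g(t)\ge c_1:=12^{4-N}/2$, and for $t\ge25$ we have $g(t)\ge\hat g(t)$. By~\eqref{strong},
\[
\F(E)\ge\bar\mu\,m+\eps_0\iint_{E\times E}(g-\hat g)(y-x)\,dy\,dx\ge\big(\bar\mu+\eps_0(c_0c_1-\delta)\big)\,m\,.
\]
If $\delta\le c_0c_1/4$, this contradicts~\eqref{upper} for all $m$ larger than a constant depending only on $N$.

The kernel $t^{\alpha-N}$ satisfies the second assumption of the theorem for $\alpha\ge7/2$, and the first one for $\alpha$ close to $4$.
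\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For $\eps\le\eps_0$ we have $\F_\eps=(1-\eps/\eps_0)P+(\eps/\eps_0)\F$. So (i) follows from Theorem~\ref{A} and the isoperimetric inequality.

For (ii) we use the local minimality criterion of Bonacini and Cristoferi~\cite{BC}, valid for $1<\alpha<N$. It states that a regular bounded critical set, whose second variation is positive on volume preserving variations modulo translations, is an isolated local minimizer in $L^1$, up to translations. Let $\eps_1=\frac65\eps_0$ and $U=g*\chi_B$. The second variation of $\F_{\eps_1}$ at $B$ is
\[
\int_{\partial B}\Big(|\nabla_\tau\varphi|^2-(N-1)\varphi^2+2\eps_1\,\partial_\nu U\,\varphi^2\Big)+2\eps_1\iint_{\partial B\times\partial B}g(y-x)\varphi(x)\varphi(y)\,.
\]
The last term is nonnegative, and $2\eps_1\partial_\nu U=-(N^2-16)/5$ by~\eqref{ball}. If $\varphi$ is orthogonal to the affine functions, the second variation is then at least $\big(N+1-\frac{N^2-16}5\big)\int\varphi^2$, and the coefficient is positive for $5\le N\le7$. Using a convex combination with the perimeter as before, we find $\sigma>0$ such that
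\begin{equation}\label{local}
\F_\eps(E)>\F_\eps(B)\quad\text{if }\eps\le\eps_1,\ |E|=\omega_N,\ |E\Delta B|<\sigma\text{ and $E$ is not a ball.}
\end{equation}

By scaling, we can work with $\F$ at a large volume $m$. Call $e(m)$ the infimum and $b(s)$ the energy of a ball of volume $s$. There is $\bar m$ such that no minimizer has volume larger than $\bar m$. This follows from Theorem~\ref{C} for $N=6,7$, and from~\cite[Theorem~3]{FN} for $N=5$. The smooth function $b(s)/s$ has its minimum $\bar\mu$ at $s=\omega_N$, so
\[
e(m)\le\min_j\,j\,b(m/j)\le\bar\mu\,m+C/m\,.
\]

Let $(E_i)$ be a generalized minimizer, and let $m_i=|E_i|$. Each $E_i$ is a minimizer at its own volume, so $m_i\le\bar m$. Removing $E_i$ and dilating the other sets gives $(1-m_i/m)^2e(m)\le e(m)-\F(E_i)$, hence $\F(E_i)\le Cm_i$. By Lemma~\ref{density}, the sets $E_i$ have uniformly bounded diameters, and volumes bounded away from zero. Their perimeters are bounded as well. Moreover, Theorem~\ref{A} gives
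\[
0\le\F(E_i)-\bar\mu\,m_i\le e(m)-\bar\mu\,m\le C/m\,.
\]
We apply compactness in $BV$, lower semicontinuity and the equality case of Theorem~\ref{A}. They show that, up to translations, $E_i\to B$ in $L^1$ as $m\to\infty$, uniformly in $i$ and in the choice of the generalized minimizer.

After rescaling to volume $\omega_N$, each $E_i$ minimizes $\F_\eps$ for some $\eps$ close to $\eps_0$. By~\eqref{local}, all the $E_i$ are balls when $m$ is large. Finally, the minimum of $b(s)/s$ is nondegenerate, so $b$ is strictly convex near $\omega_N$, and the volumes $m_i$ must be equal. Scaling back gives the formula in (ii).
\end{proof}

\end{document}
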